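\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathbb L^2}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Uniqueness by transport noise in mean field games]{Uniqueness by transport noise\\ in mean field games without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mean field game whose couplings are not monotone may have several equilibria. It is an open problem whether a common noise that acts through the positions of the players can restore uniqueness for general couplings in dimension larger than one.

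We show that transport noise does so for viscous games on the torus, in every dimension. For smooth nonlocal couplings and any time horizon, finitely many Fourier modes of arbitrarily small intensity suffice, and the master field is Lipschitz in the measure. For local couplings of any sign and growth and Lipschitz Hamiltonians, a strong incompressible noise on high modes gives uniqueness for all horizons at once.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the mean field game (MFG in the following) system with a common noise of transport type:
\begin{equation}\label{eq:MFG}
\left\{
\begin{aligned}
-\dd u&=\Big[(\nu+\kappa)\Delta u+\sum_j\sigma_j\cdot\nabla v_j-H(x,\nabla u)+F(x,m_t)\Big]\dd t-\sum_jv_j\,\dd W^j-\dd M,\\
\dd m&=\Big[(\nu+\kappa)\Delta m+\nabla\cdot\big(mH_p(x,\nabla u)\big)\Big]\dd t-\sum_j\nabla\cdot(m\sigma_j)\,\dd W^j,\\
m|_{t=0}&=m_0,\qquad u_T=G(\cdot,m_T),
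\end{aligned}\right.
\end{equation}
on $[0,T]\times\T^d$. Here, $\nu>0$, the $W^j$ are independent Brownian motions, and the vector fields $\sigma_j$ satisfy $\sum_j\sigma_j\otimes\sigma_j=2\kappa\,\mathrm{Id}$. The unknowns are the law $m$ of the population, the value function $u$, and the terms $v$ and $M$ that make $u$ adapted. The martingale $M$ vanishes if the filtration is generated by $W$.

The system describes a continuum of players. Each of them controls
\begin{equation}\label{eq:X}
\dd X_t=\alpha_t\,\dd t+\sqrt{2\nu}\,\dd B_t+\sum_j\sigma_j(X_t)\,\dd W_t^j,
\end{equation}
where the Brownian motion $B$ is private, and minimizes
\begin{equation}\label{eq:J}
J(\alpha;m)=\E\Big[\int_0^T\big(L(X_t,\alpha_t)+F(X_t,m_t)\big)\dd t+G(X_T,m_T)\Big],
\end{equation}
with $L(x,\alpha)=\sup_p(-\alpha\cdot p-H(x,p))$. At equilibrium, $m_t$ is the law of the optimal $X_t$ given the common noise.

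MFGs were introduced in \cite{HMC,LaLi}. Their equilibria are unique on short time intervals, or under structural conditions such as Lasry--Lions monotonicity \cite{CDLL,LaLi} or displacement monotonicity \cite{GMMZ}. In general they are not unique \cite{BF,CCS}. By analogy with ordinary differential equations, one may hope that a common noise restores uniqueness. This question is the subject of \cite{BCCD,D19,DO,FT}. The following informal version of Theorems \ref{t:weak} and \ref{t:local} answers it for viscous games on the torus.

\begin{theorem}[Uniqueness of equilibria by transport noise -- Informal statement]\label{t:intro}
Let $d\geq1$ and $\nu,T>0$, and let $F,G$ be smooth nonlocal couplings. There is a transport noise with finitely many Fourier modes and \emph{arbitrarily small} intensity for which the game has exactly one equilibrium, for every initial law.

If $d\ge2$ and $H$ is Lipschitz, the system \eqref{eq:MFG} with a \emph{local} coupling $F=f(x,m(x))$ of any sign and growth is uniquely solvable under a strong incompressible transport noise that does not depend on $T$.
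\end{theorem}

No monotonicity or smallness is imposed on the couplings. Uniqueness holds on every filtered probability space, so equilibria that use extra randomness, as the weak equilibria of \cite{CDL} do, are excluded as well.

\subsection{Common noise and its regularizing properties}
The common noise most often used in the literature is additive, that is, the $\sigma_j$ are constant. It cannot restore uniqueness in general, whatever its intensity. Indeed, if the data are invariant under translations, each equilibrium $\bar m$ of the game without common noise yields the equilibrium $\bar m_t(\cdot-\sqrt{2\kappa}\,W_t)$.

Positive results are known in the following cases. Foguen Tchuendom \cite{FT} treated linear-quadratic games, in which only the mean of $m$ matters. Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD} treated finite state spaces with a Wright--Fisher noise. Delarue \cite{D19} obtained uniqueness for general couplings by an infinite-dimensional Ornstein--Uhlenbeck forcing, which acts on a labelling of the players and is therefore not intrinsic to their law. The closest result to ours is due to Delarue and Ouknine \cite{DO}. They use an intrinsic infinite-dimensional noise built on quantile functions, and their construction is confined to $d=1$. To our knowledge, no result with an intrinsic noise and general couplings was available for $d\geq2$, and none with finitely many Brownian motions in any dimension.

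Regularization by transport noise has been developed mainly for forward equations. Galeati \cite{Gal} showed that a noise concentrated on high modes acts as a viscosity, and Flandoli and Luo \cite{FL} used this scaling limit to control blow-up. Agresti \cite{Agr} applied it to hyperviscous Navier--Stokes equations; see \cite{Agr2,ABL,AKT} for later developments. These results on blow-up hold with high probability. That is not enough for \eqref{eq:MFG}, because the backward equation carries the effect of rare future events back to time zero.

\subsection{Novelties and strategy -- Linear estimates that are uniform in the noise}
In \cite{Agr}, the noise is chosen far along a sequence of finite-mode noises whose Sobolev norms diverge. This is possible because a maximal regularity estimate for the linearized problem is uniform along the sequence, and is still strong enough to control the nonlinearity. We apply this scheme to a forward-backward problem with local couplings. Our argument for a weak noise also uses a uniform estimate, along a different sequence.

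For local couplings we use the high-mode noises of \cite{Agr,FL}. The uniform estimate is in the weak setting $H^1\subset L^2\subset H^{-1}$. The scaling limit makes the response of $m$ to a change of the drift small, and duality transfers this smallness to the backward equation (Proposition \ref{p:scaling}).

For a weak noise, no such smallness is available. We take amplitudes of order $|k|^{-s}$ on the modes $|k|\leq N$. If $\nabla u$ is bounded in $H^s$, the first $N$ modes of the optimal feedback can be absorbed in $W$ by Girsanov's theorem, at a cost independent of $N$. The remaining modes couple the two equations with strength at most $C/N$. The difficulty is that
\begin{equation}\label{eq:rough}
\sum_j\|\sigma_j\|_{H^s}^2\to\infty\quad\text{as }N\to\infty,
\end{equation}
so the value function has to be smoother than the coefficients of its own equation. The key point is a maximal regularity estimate in $H^{s+1}$ that is uniform in $N$ despite \eqref{eq:rough} (Lemma \ref{l:coercive} and Proposition \ref{p:back}). In place of the high time integrability used in \cite{Agr}, we use conditional bounds of BMO type.

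Absorbing a nonlinearity in a transport noise by Girsanov's theorem is an idea from fluid dynamics \cite{BFM,GL}; see \cite{Marx} for a related argument for McKean--Vlasov equations. Decoupling forward-backward equations by a change of measure is classical \cite{AM}, and so is the energy method for backward SPDEs \cite{DM}. Theorem \ref{t:local} is a common-noise counterpart of the results for mildly non-monotone games in \cite{CP}.

\subsection{The case of first-order games}
We do not treat $\nu=0$. Any $\nu>0$ is allowed, but the constants in Section \ref{s:linear} degenerate as $\nu\to0$. In this respect our results do not contain those of \cite{D19,DO}, where no private noise is needed.

\subsection{Overview}
\begin{itemize}
\item Section \ref{s:statement}: The noise, the notion of solution and the main results.
\item Section \ref{s:linear}: Linear estimates that are uniform in the noise.
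\item Section \ref{s:HJB}: The value function for a given population.
\item Section \ref{s:weak}: Proof of Theorem \ref{t:weak} via a change of measure.
\item Section \ref{s:local}: Proof of Theorem \ref{t:local} via the scaling limit.
\end{itemize}

\subsection{Notation}
The torus $\T^d=(\R/2\pi\Z)^d$ carries the normalized Lebesgue measure, and $\wh f(\xi)=\int e^{-\ii\xi\cdot x}f(x)\,\dd x$. We set $a=\nu+\kappa$. For a parameter $\lambda\geq1$, fixed in Lemma \ref{l:coercive}, let
\[
\langle\xi\rangle_\lambda=(\lambda^2+|\xi|^2)^{1/2},\qquad \|f\|_r^2=\sum_{\xi\in\Z^d}\langle\xi\rangle_\lambda^{2r}|\wh f(\xi)|^2 ,
\]
also for vector- and $\ell^2$-valued $f$. The usual norm $\|\cdot\|_{H^r}$ is the case $\lambda=1$. The scalar product $(\cdot,\cdot)_r$ extends to $H^{r-1}\times H^{r+1}$. The set $\PP$ of probability measures on $\T^d$ is compact in $H^{-r}$ for $r>d/2$.

A \emph{basis} is a filtered probability space on $[t_0,T]$ that satisfies the usual conditions and carries $W=(W^j)_j$. We write $\E_t$ for the conditional expectation given $\mathcal F_t$. The progressively measurable elements of $L^2(\Omega\times(t_0,T);Y)$ form the space $\LL(Y)$. A process is \emph{bounded} if it is bounded by a deterministic constant. The equation \eqref{eq:X} is solved on the product of the basis with a second filtered space, which carries $B$ and the initial position. We abbreviate
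\[
\B\mu=(\nabla\cdot(\sigma_j\mu))_j,\qquad \Sigma v=\sum_j\sigma_j\cdot\nabla v_j,\qquad h\cdot v=\sum_jh_jv_j .
\]
Thus $\langle\Sigma v,\mu\rangle=-\langle v,\B\mu\rangle$.

We use the following standard facts \cite[Chapter 13]{Tay}. Let $s>d/2$ be an integer. Then $H^s$ is an algebra, and hence acts by multiplication on $H^{-s}$. If $\Psi$ is smooth, the map $w\mapsto\Psi(\cdot,w)$ is Lipschitz on bounded subsets of $H^s$, and
\begin{equation}\label{eq:moser}
\|\Psi(\cdot,w)\|_{H^s}\leq C(\Psi,\|w\|_{L^\infty})(1+\|w\|_{H^s}).
\end{equation}

\section{Statement of the main results}\label{s:statement}

\subsection{Structure of the noise}
The functions $c_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$, $k\in\Z^d$, form an orthonormal basis of the real space $L^2$. Let $\theta_k=\theta_{-k}\geq0$, and let $\Pi_k=\Pi_{-k}$ be orthogonal projections of $\R^d$. Fix an orthonormal basis $e_{k,i}=e_{-k,i}$ of the range of $\Pi_k$. For $j=(k,i)$ with $\theta_k\neq0$, set $\sigma_j=\theta_ke_{k,i}c_k$. Then
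\begin{equation}\label{eq:cov}
\sum_j\sigma_j(x)\otimes\sigma_j(y)=\sum_k\theta_k^2\,\Pi_k\cos(k\cdot(x-y)).
\end{equation}
We consider two families.
\begin{enumerate}
\item[(W)] \emph{Weak noise.} Let $s>\frac d2+1$ be an integer, $\varepsilon>0$ and $N\in\mathbb N\cup\{\infty\}$. Set
\[
\Pi_k=\mathrm{Id},\qquad\theta_k=\varepsilon(1+|k|^2)^{-s/2}\mathbf 1_{\{|k|\leq N\}},\qquad2\kappa=\sum_k\theta_k^2 .
\]
\item[(S)] \emph{Strong noise on high modes.} Let $d\geq2$, $\kappa>0$ and $N\in\mathbb N$. Let $\Pi_k$ be the projection onto $k^\perp$, and set
\[
\theta_k^2=\frac{2d\kappa}{(d-1)n_N}\mathbf 1_{\{N\leq|k|\leq2N\}},\qquad n_N=\#\{k:N\leq|k|\leq2N\}.
\]
\end{enumerate}
In both cases $\sum_j\sigma_j\otimes\sigma_j=2\kappa\,\mathrm{Id}$; for (S) this follows from the symmetries of the lattice. In case (S) the fields are divergence-free. In case (W), uniformly in $N$,
\begin{equation}\label{eq:siglip}
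\kappa\leq C\varepsilon^2,\qquad\sum_j|\sigma_j(x)-\sigma_j(y)|^2\leq C\varepsilon^2|x-y|^2 .
\end{equation}

\subsection{Solutions and equilibria}
Let $f\in\LL(H^{r-1})$, and let $g\in L^2(\Omega;H^r)$ be $\mathcal F_T$-measurable. A pair $(u,v)\in\LL(H^{r+1})\times\LL(H^r(\ell^2))$ is an \emph{$r$-solution} to
\begin{equation}\label{eq:heat}
-\dd u=(a\Delta u+f)\,\dd t-v\,\dd W-\dd M,\qquad u_T=g,
\end{equation}
if, for each $\xi$, the process $\wh u(\xi)$ is c\`adl\`ag, equals $\wh g(\xi)$ at time $T$, and
\[
\wh M_t(\xi)=\wh u_t(\xi)-\wh u_{t_0}(\xi)+\int_{t_0}^t\big(\wh f(\xi)-a|\xi|^2\wh u(\xi)\big)\dd\tau-\int_{t_0}^t\wh v(\xi)\,\dd W
\]
is a square integrable martingale with $[\wh M(\xi),W^j]=0$ for all $j$. The same definition applies when $f$ depends on $(u,v)$. Forward equations are understood after testing with smooth functions.

\begin{definition}[Regular solutions, energy solutions and equilibria]\label{def}\
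\begin{itemize}
\item A solution $(m,u,v)$ to \eqref{eq:MFG} is \emph{regular} if $m$ is a continuous adapted $\PP$-valued process, $(u,v)$ is an $(s+1)$-solution, and $u$ is bounded in $H^{s+1}$.
\item It is an \emph{energy solution} if $m\in\LL(H^1)$ has continuous paths in $L^2$ and $(u,v)$ is a $0$-solution.
\item A continuous adapted $\PP$-valued process $m$ is an \emph{equilibrium} if $J(\cdot;m)$ has a minimizer among bounded progressively measurable controls, and the corresponding solution to \eqref{eq:X} with $X_0\sim m_0$ satisfies $m_t(\omega)=\mathrm{Law}(X_t(\omega,\cdot))$.
\end{itemize}
\end{definition}

Under the assumptions of the next theorem, equilibria are exactly the first components of regular solutions (Corollary \ref{c:game}).

\subsection{Uniqueness of equilibria by transport noise}

\begin{theorem}[Uniqueness by arbitrarily weak transport noise]\label{t:weak}
Let $d\geq1$ and $\nu,\varepsilon,T,K>0$, and let the noise be of type {\rm(W)}. Assume that $H\in C^\infty(\T^d\times\R^d)$ is convex in $p$, that $|H_x(x,p)|\leq K(1+|p|)$, and that for all $m,m'\in\PP$
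\begin{align}
\|F(\cdot,m)\|_{H^s}+\|G(\cdot,m)\|_{H^{s+1}}&\leq K,\label{eq:bdd}\\
\|F(\cdot,m)-F(\cdot,m')\|_{H^s}+\|G(\cdot,m)-G(\cdot,m')\|_{H^{s+1}}&\leq K\|m-m'\|_{H^{-s}}.\label{eq:lip}
\end{align}
Then there exist $N_0,C<\infty$, depending only on $d,s,H,K,\nu,\varepsilon$ and $T$, such that the following hold for $N_0\leq N\leq\infty$.
\begin{enumerate}[{\rm(1)}]
\item On every basis and for every $m_0\in\PP$, the system \eqref{eq:MFG} has a unique regular solution, and the game has a unique equilibrium.
\item The solution is adapted to the filtration of $W$, and $M=0$. There is a Borel map $U:[0,T]\times\PP\to H^{s+1}$, independent of the basis and of $m_0$, such that $u_t=U(t,m_t)$ a.s.\ for each $t$, and
\[
\|U(t,m)-U(t,m')\|_{H^{s+1}}\leq C\|m-m'\|_{H^{-s}}.
\]
\item If $N=\infty$ and \eqref{eq:lip} is replaced by Borel measurability of $F$ and $G$, then a regular solution exists on some basis, and the law of $(m,u)$ is unique.
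\end{enumerate}
\end{theorem}

The theorem covers $H=\frac12|p|^2$ and all couplings $\Psi(x,\int\phi(x,y)\,m(\dd y))$ with smooth $\Psi$ and $\phi$. These include the Kuramoto coupling studied in \cite{CCS}. For $N=\infty$ the same noise works for all horizons and all couplings that satisfy \eqref{eq:bdd}--\eqref{eq:lip} for some $K$.

\begin{theorem}[Uniqueness for local couplings and all horizons]\label{t:local}
Let $d\geq2$, $\nu>0$ and $K\geq1$, and let the noise be of type {\rm(S)}. Assume that $H$ and $H_p$ are continuous, and that
\[
|H_p(x,p)|\leq K,\qquad|H_p(x,p)-H_p(x,p')|\leq K|p-p'|.
\]
Let $F(x,m)=f(x,m(x))$, where $f\in C^1(\T^d\times[0,\infty))$. Assume that $G$ maps bounded probability densities into $L^2$, with
\[
\|G(\cdot,m)-G(\cdot,m')\|_{L^2}\leq K\|m-m'\|_{H^{-1}}.
\]
Then there exist $\kappa>0$ and $N_0<\infty$, depending only on $d,\nu,K$ and $f$, with the following property. For all $N\geq N_0$, all $T>0$ and all probability densities $m_0\leq K$, the system \eqref{eq:MFG} has a unique energy solution on every basis.
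\end{theorem}

\section{Maximal regularity estimates with rough transport noise}\label{s:linear}
In case (W), constants may depend on $d,s,H,K,\nu,\varepsilon$ and $T$. They never depend on $N$, on $t_0$ or on the basis. Further dependencies are indicated.

\begin{lemma}[Parabolicity beyond the regularity of the coefficients]\label{l:coercive}
In case {\rm(W)} there is $\lambda\geq1$, independent of $N$, such that for $r\in\{s,s+1\}$
\begin{equation}\label{eq:coercive}
\|\B\mu\|_{-r}^2\leq(2\kappa+\nu)\|\mu\|_{1-r}^2,\qquad\|\Sigma v\|_{r-1}^2\leq(2\kappa+\nu)\|v\|_r^2 .
\end{equation}
In case {\rm(S)}, $\|\B\mu\|_{L^2}^2=2\kappa\|\nabla\mu\|_{L^2}^2$, and \eqref{eq:coercive} holds with $r=0$ and $\lambda=1$.
\end{lemma}

\begin{proof}
The second inequality in \eqref{eq:coercive} is dual to the first. Since $c_k=\frac{1-\ii}2e^{\ii k\cdot x}+\frac{1+\ii}2e^{-\ii k\cdot x}$, grouping the terms $k$ and $-k$ gives
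\begin{equation}\label{eq:fourier}
|\wh{\B\mu}(\xi)|_{\ell^2}^2=\sum_k\theta_k^2\,|\Pi_k\xi|^2\,|\wh\mu(\xi-k)|^2 .
\end{equation}
In case (S) we have $\Pi_k\xi=\Pi_k(\xi-k)$, and the claim follows by summing over $\xi$.

In case (W), let $\rho=r-1$, so that $\frac d2<\rho\leq s$. By \eqref{eq:fourier},
\[
\|\B\mu\|_{-r}^2\leq\sum_\eta|\wh\mu(\eta)|^2\sum_k\theta_k^2\langle\eta+k\rangle_\lambda^{-2\rho}.
\]
Fix $\delta\in(0,1)$. If $|k|\leq\delta\langle\eta\rangle_\lambda$, then $\langle\eta+k\rangle_\lambda\geq(1-\delta)\langle\eta\rangle_\lambda$. For all other $k$,
\[
\theta_k^2\leq\varepsilon^2\delta^{-2s}\langle\eta\rangle_\lambda^{-2s}\leq\varepsilon^2\delta^{-2s}\lambda^{2\rho-2s}\langle\eta\rangle_\lambda^{-2\rho}.
\]
Since $\sum_l\langle l\rangle_\lambda^{-2\rho}\leq C\lambda^{d-2\rho}$, we obtain
\[
\sum_k\theta_k^2\langle\eta+k\rangle_\lambda^{-2\rho}\leq\big[2\kappa(1-\delta)^{-2s}+C\varepsilon^2\delta^{-2s}\lambda^{d-2s}\big]\langle\eta\rangle_\lambda^{-2\rho}.
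\]
By \eqref{eq:siglip}, the bracket is at most $2\kappa+\nu$ for all $N$ if we choose first $\delta$ small and then $\lambda$ large.
\end{proof}

From now on $\lambda$ is fixed. Note that $2\kappa+\nu=2a-\nu$.

\begin{proposition}[Maximal regularity -- Backward equation]\label{p:back}
Let $r=s+1$ in case {\rm(W)} and $r=0$ in case {\rm(S)}.
\begin{enumerate}[{\rm(1)}]
\item Let $h$ be a bounded progressively measurable $\ell^2$-valued process. Let $\Phi_t:H^r\to H^{r-1}$ be progressively measurable and uniformly Lipschitz, with $\Phi(0)\in\LL(H^{r-1})$. Then \eqref{eq:heat} with $f=\Sigma v+h\cdot v+\Phi(u)$ has a unique $r$-solution.
\item There are $c,C_0>0$ with the following property. Let $(u,v)$ be an $r$-solution to \eqref{eq:heat} with $f=\Sigma v+\varphi$. Let $\gamma\geq0$ be bounded and progressively measurable, and set $\Gamma_\tau=\exp\int_t^\tau\gamma$. Then
\begin{multline}\label{eq:energy}
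\|u_t\|_r^2+\E_t\int_t^T\Gamma\big[(\gamma-C_0)\|u\|_r^2+c\|u\|_{r+1}^2+c\|v\|_r^2\big]\dd\tau\\
\leq\E_t\Big[\Gamma_T\|g\|_r^2+2\int_t^T\Gamma\,(\varphi,u)_r\,\dd\tau\Big].
\end{multline}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The equation \eqref{eq:heat} with given $f$.} Any solution satisfies
\[
\wh u_t(\xi)=\E_t\Big[e^{-a|\xi|^2(T-t)}\wh g(\xi)+\int_t^Te^{-a|\xi|^2(\tau-t)}\wh f_\tau(\xi)\,\dd\tau\Big].
\]
Conversely, this formula and the Kunita--Watanabe decomposition define $\wh u$, $\wh v$ and $\wh M$. Apply It\^o's formula to $\Gamma|\wh u(\xi)|^2$, take $\E_t$, and drop the bracket of $\wh M$, which has a favourable sign. Multiplying by $\langle\xi\rangle_\lambda^{2r}$ and summing over $\xi$ gives
\begin{multline}\label{eq:energy0}
\|u_t\|_r^2+\E_t\int_t^T\Gamma\big[(\gamma-2a\lambda^2)\|u\|_r^2+2a\|u\|_{r+1}^2+\|v\|_r^2\big]\dd\tau\\
\leq\E_t\Big[\Gamma_T\|g\|_r^2+2\int_t^T\Gamma(f,u)_r\,\dd\tau\Big].
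\end{multline}
To justify the summation, first sum over finitely many $\xi$ with $\gamma=2a\lambda^2$, and use Young's inequality on the last term. This shows that $(u,v)\in\LL(H^{r+1})\times\LL(H^r(\ell^2))$.

\emph{Step 2: Proof of {\rm(2)}.} Let $\vartheta=(2a-\nu)/(2a-\frac\nu2)<1$. By Lemma \ref{l:coercive},
\begin{equation}\label{eq:young}
2(\Sigma v,u)_r\leq\vartheta\|v\|_r^2+(2a-\tfrac\nu2)\|u\|_{r+1}^2 .
\end{equation}
Inserting this in \eqref{eq:energy0} proves (2).

\emph{Step 3: Proof of {\rm(1)}.} Map $(\bar u,\bar v)\in\LL(H^r)\times\LL(H^r(\ell^2))$ to the solution $(u,v)$ with $f=\Sigma\bar v+h\cdot\bar v+\Phi(\bar u)$. Let $\delta$ denote the difference of two such objects, and take $\gamma$ constant. By \eqref{eq:energy0}, \eqref{eq:young} and Young's inequality,
\[
\E\int_{t_0}^T\Gamma\big[(\gamma-C)\|\delta u\|_r^2+\|\delta v\|_r^2\big]\dd\tau\leq\E\int_{t_0}^T\Gamma\big[C\|\delta\bar u\|_r^2+\tfrac{1+\vartheta}2\|\delta\bar v\|_r^2\big]\dd\tau ,
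\]
where $C$ depends on $h$ and $\Phi$ but not on $\gamma$. For large $\gamma$, the map is a contraction in the norm defined by the left-hand side.
\end{proof}

We turn to the forward equation
\begin{equation}\label{eq:FP}
\dd m=\big[a\Delta m-\nabla\cdot(mb)\big]\dd t-\B m\,\dd W .
\end{equation}

\begin{proposition}[Stability with a moment $q>2$ -- Forward equation]\label{p:forw}
Assume {\rm(W)}, and let $b$ be progressively measurable and bounded in $H^s$. For each initial law in $\PP$, the equation \eqref{eq:FP} has a unique continuous adapted $\PP$-valued solution. It is given by $m_t(\omega)=\mathrm{Law}(X_t(\omega,\cdot))$, where $X$ solves \eqref{eq:X} with $\alpha_t=b_t(X_t)$.

Moreover, there is $q>2$, independent of $N$, with the following property. If $m^1,m^2$ are solutions on $[t,T]$ whose drifts satisfy $\|b^i\|_s\leq\bar K$, then for $\tau\geq t$
\begin{equation}\label{eq:forw}
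\E_t\|m_\tau^1-m_\tau^2\|_{-s}^q\leq C(\bar K)\Big(\|m_t^1-m_t^2\|_{-s}^q+\E_t\int_t^\tau\|b^1-b^2\|_{L^\infty}^q\,\dd\tau'\Big).
\end{equation}
\end{proposition}

\begin{proof}
The equation for $X$ has Lipschitz coefficients, by $H^s\subset C^1$ and \eqref{eq:siglip}. Integrating It\^o's formula for a test function of $X$ over the second factor of the product space shows that the law of $X$ solves \eqref{eq:FP}. Uniqueness follows from \eqref{eq:forw}, which we now prove.

The difference $\mu=m^1-m^2$ is bounded in $H^{1-s}$, since $s-1>d/2$. It solves $\dd\mu=(a\Delta\mu-\nabla\cdot\phi)\dd t-\B\mu\,\dd W$ with $\phi=\mu b^1+m^2(b^1-b^2)$, and
\[
\|\phi\|_{-s}\leq C\bar K\|\mu\|_{-s}+C\|b^1-b^2\|_{L^\infty}.
\]
It\^o's formula for $\|\mu\|_{-s}^2$ holds in the triple $H^{1-s}\subset H^{-s}\subset H^{-1-s}$ \cite[Theorem 4.2.5]{LR}. Hence, for $\eta>0$, the drift of $Y=(\eta+\|\mu\|_{-s}^2)^{q/2}$ is at most
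\[
\tfrac q2Y^{1-2/q}\Big[-2a\|\mu\|_{1-s}^2+2a\lambda^2\|\mu\|_{-s}^2+2\|\mu\|_{1-s}\|\phi\|_{-s}+(q-1)\|\B\mu\|_{-s}^2\Big].
\]
Choose $q>2$ such that $(q-1)(2a-\nu)\leq2a-\frac\nu2$ for all $N$. By Lemma \ref{l:coercive} and Young's inequality, the drift is then at most $C(\bar K)(Y+\|b^1-b^2\|_{L^\infty}^q)$. The martingale part has a bounded integrand. Apply Gronwall's lemma and let $\eta\to0$.
\end{proof}

\section{The value function for a given population}\label{s:HJB}
In this section and the next one, the assumptions of Theorem \ref{t:weak} are in force. The condition \eqref{eq:lip} is not used in this section.

Let $h$, $\varphi$ and $g$ be bounded in $\ell^2$, $H^s$ and $H^{s+1}$, respectively. Let $(u,v)$ be an $(s+1)$-solution to
\begin{equation}\label{eq:lin}
-\dd u=(a\Delta u+\Sigma v+h\cdot v+\varphi)\,\dd t-v\,\dd W-\dd M,\qquad u_T=g .
\end{equation}
By \eqref{eq:energy} with a large constant $\gamma$, there is $C_1$, depending on these three bounds, such that for all $t$
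\begin{equation}\label{eq:bmo}
\|u_t\|_{s+1}^2+\E_tA_t\leq C_1,\qquad\text{where }A_t=\int_t^T\big(\|u\|_{s+2}^2+\|v\|_{s+1}^2\big)\dd\tau .
\end{equation}
Writing $A_t^n$ as $n!$ times an iterated integral and conditioning successively gives $\E_tA_t^n\leq n!\,C_1^n$. This is Khasminskii's argument, and it yields
\begin{equation}\label{eq:exp}
\E_t\exp\big(A_t/(2C_1)\big)\leq2 .
\end{equation}

\begin{lemma}[Change of measure and It\^o--Wentzell formula]\label{l:tools}
Let $(u,v)$ be as above.
\begin{enumerate}[{\rm(1)}]
\item Let $h'$ be bounded and progressively measurable. Set $W'=W-\int h'\,\dd t$ and $\dd\P'=\mathcal E(\int h'\,\dd W)_T\,\dd\P$, where $\mathcal E$ is the stochastic exponential. Then $(u,v)$ is an $(s+1)$-solution to \eqref{eq:lin} for $(\P',W')$, with the same $M$ and with $h-h'$ in place of $h$.
\item If $h=0$ and $X$ solves \eqref{eq:X} on $[t,T]$ with a bounded control $\alpha$, then
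\begin{equation}\label{eq:IW}
u_t(X_t)=\E_t\Big[g(X_T)+\int_t^T\big(\varphi_\tau(X_\tau)-\alpha_\tau\cdot\nabla u_\tau(X_\tau)\big)\dd\tau\Big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $v\,\dd W=v\,\dd W'+h'\cdot v\,\dd t$. The density has moments of all orders, so $A_{t_0}$ is $\P'$-integrable by \eqref{eq:exp}. Since $[\wh M,W^j]=0$, Girsanov's theorem shows that $\wh M$ is a local $\P'$-martingale. Its supremum belongs to $L^2(\P')$, by the formula that defines $\wh M$.

(2) By the product rule, the drift of $\wh u(\xi)e^{\ii\xi\cdot X}$ is
\[
e^{\ii\xi\cdot X}\Big[-\wh{\Sigma v}(\xi)-\wh\varphi(\xi)+\ii\xi\cdot\alpha\,\wh u(\xi)+\sum_j\ii\xi\cdot\sigma_j(X)\,\wh v_j(\xi)\Big].
\]
Take $\E_t$ and sum over $\xi$. The series converge absolutely because $s>d/2$, and the first and last terms cancel in the sum.
\end{proof}

\begin{proposition}[Bounds for the Hamilton--Jacobi--Bellman equation]\label{p:HJB}
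Let $\psi$ be progressively measurable, and assume $\|\psi\|_{H^s}\leq K$ and $\|g\|_{H^{s+1}}\leq K$. Let $h$ be bounded. Then \eqref{eq:lin} with $\varphi=\psi-H(\cdot,\nabla u)$ has a unique $(s+1)$-solution for which $u$ is bounded in $H^{s+1}$. It satisfies $\|u_t\|_{s+1}\leq R$, where $R$ is independent of $h$ and $N$.
\end{proposition}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and compactly supported, with $\chi=1$ on $[0,1]$. For $R'>0$, the map
\[
\Phi_t(w)=\psi_t-\chi(\|w\|_{s+1}/R')\,H(\cdot,\nabla w)
\]
is bounded and Lipschitz from $H^{s+1}$ to $H^s$. Let $(u,v)$ be the solution given by Proposition \ref{p:back}. It satisfies \eqref{eq:bmo} with a constant depending on $R'$ and $h$. It suffices to prove $\|u_t\|_{s+1}\leq R$ with $R$ independent of $R'$ and $h$. Indeed, the cutoff is then inactive for $R'\geq R$, and every bounded solution solves the truncated equation for large $R'$. By Lemma \ref{l:tools}(1), we may assume $h=0$. Write $\chi_\tau=\chi(\|u_\tau\|_{s+1}/R')$.

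\emph{Step 1: $\|\nabla u\|_{L^\infty}\leq C$, independently of $R'$.} Let $X$ and $Y$ solve \eqref{eq:X} in $\R^d$ from $x$ and $y$ at time $t$, with the same noises and the same control
\[
\alpha_\tau=-\chi_\tau\int_0^1H_p\big(X_\tau,z\nabla u_\tau(X_\tau)+(1-z)\nabla u_\tau(Y_\tau)\big)\,\dd z .
\]
This system has Lipschitz coefficients, since $u$ is bounded in $H^{s+1}\subset C^2$. The control cancels in $X-Y$, so \eqref{eq:siglip} gives $\E_t|X_\tau-Y_\tau|\leq C|x-y|$. By \eqref{eq:IW} and the choice of $\alpha$,
\begin{multline*}
u_t(x)-u_t(y)=\E_t\Big[g(X_T)-g(Y_T)+\int_t^T\big(\psi_\tau(X_\tau)-\psi_\tau(Y_\tau)\big)\dd\tau\\
-\int_t^T\chi_\tau\big(H(X_\tau,\nabla u_\tau(Y_\tau))-H(Y_\tau,\nabla u_\tau(Y_\tau))\big)\dd\tau\Big].
\end{multline*}
Let $\ell(t)<\infty$ be the essential supremum of $|\nabla u|$ on $\Omega\times[t,T]\times\T^d$. The bound on $H_x$ gives $\ell(t)\leq C(1+\int_t^T\ell)$, and Gronwall's lemma applies.

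\emph{Step 2: Conclusion.} By Step 1 and \eqref{eq:moser}, $\|\Phi(u)\|_s\leq C(1+\|u\|_{s+1})$. Therefore
\[
2(\Phi(u),u)_{s+1}\leq c\|u\|_{s+2}^2+C(1+\|u\|_{s+1}^2).
\]
The estimate \eqref{eq:energy} with a large constant $\gamma$ now gives $\|u_t\|_{s+1}\leq R$.
\end{proof}

\begin{corollary}[Equilibria and regular solutions]\label{c:game}
A process $m$ is an equilibrium if and only if it is the first component of a regular solution to \eqref{eq:MFG}.
\end{corollary}

\begin{proof}
Given $m$, let $u$ be as in Proposition \ref{p:HJB} with $h=0$, $\psi_t=F(\cdot,m_t)$ and $g=G(\cdot,m_T)$. By \eqref{eq:IW},
\[
J(\alpha;m)=\E\,u_0(X_0)+\E\int_0^T\big[L(X_t,\alpha_t)+\alpha_t\cdot\nabla u_t(X_t)+H(X_t,\nabla u_t(X_t))\big]\dd t .
\]
By convexity, the integrand is nonnegative and vanishes exactly when $\alpha_t=-H_p(X_t,\nabla u_t(X_t))$. This feedback is bounded and Lipschitz, so it defines the unique optimal control. By Proposition \ref{p:forw}, the law of the optimal state equals $m$ if and only if $m$ solves the forward equation in \eqref{eq:MFG}.
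\end{proof}

\section{Uniqueness by weak noise via a change of measure}\label{s:weak}
For $w\in H^{s+1}$ and $|k|\leq N$, set
\[
b(w)=-H_p(\cdot,\nabla w),\qquad h_{k,i}(w)=\theta_k^{-1}\int_{\T^d}e_{k,i}\cdot b(w)\,c_k\,\dd x .
\]
Let $Q_N$ be the projection onto the frequencies $|\xi|>N$, with $Q_\infty=0$. Then
\begin{equation}\label{eq:split}
b(w)=\sum_jh_j(w)\sigma_j+Q_Nb(w),\qquad|h(w)|_{\ell^2}\leq\varepsilon^{-1}\|b(w)\|_{H^s}.
\end{equation}
Moreover, $\|Q_Nf\|_{L^\infty}\leq CN^{d/2-s}\|f\|_s\leq CN^{-1}\|f\|_s$. Let $R$ be as in Proposition \ref{p:HJB}. For $\|w\|_{s+1},\|w'\|_{s+1}\leq R$ we therefore have $|h(w)|_{\ell^2}+\|b(w)\|_s\leq C$ and
\begin{equation}\label{eq:hlip}
\begin{aligned}
|h(w)-h(w')|_{\ell^2}&\leq C\|w-w'\|_{s+1},\\
\|Q_N(b(w)-b(w'))\|_{L^\infty}&\leq CN^{-1}\|w-w'\|_{s+1}.
\end{aligned}
\end{equation}
We consider the weakly coupled system
\begin{align}
\dd m&=\big[a\Delta m-\nabla\cdot(m\,Q_Nb(u))\big]\dd t-\B m\,\dd W,\label{eq:D1}\\
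-\dd u&=\big[a\Delta u+\Sigma v+h(u)\cdot v-H(\cdot,\nabla u)+F(\cdot,m_t)\big]\dd t-v\,\dd W-\dd M,\label{eq:D2}
\end{align}
with $u_T=G(\cdot,m_T)$. Its regular solutions are defined as in Definition \ref{def}. By \eqref{eq:split} and Lemma \ref{l:tools}(1), a triple $(m,u,v)$ is a regular solution to \eqref{eq:MFG} for $(\P,W)$ if and only if it is a regular solution to \eqref{eq:D1}--\eqref{eq:D2} for
\begin{equation}\label{eq:girsanov}
\wt W=W+\int_0^\cdot h(u)\,\dd t,\qquad\dd\wt\P=\mathcal E\Big(-\int_0^\cdot h(u)\,\dd W\Big)_T\dd\P .
\end{equation}

\subsection{The weakly coupled system}

\begin{lemma}[The backward equation after the change of measure]\label{l:D2}
For each continuous adapted $\PP$-valued process $m$, the equation \eqref{eq:D2} has a unique solution with $u$ bounded in $H^{s+1}$, and $\|u_t\|_{s+1}\leq R$. This does not require \eqref{eq:lip}. Under \eqref{eq:lip}, the solutions for two processes $m^1,m^2$ satisfy, with $\mu=m^1-m^2$,
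\begin{equation}\label{eq:backstab}
\|u_t^1-u_t^2\|_{s+1}^q\leq C\,\E_t\Big[\|\mu_T\|_{-s}^q+\int_t^T\|\mu_\tau\|_{-s}^q\,\dd\tau\Big].
\end{equation}
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_{s+1}$. Let $\mathcal K$ be the set of progressively measurable processes $\bar u$ with $\|\bar u\|\leq R$. By Proposition \ref{p:HJB}, every bounded solution to \eqref{eq:D2} lies in $\mathcal K$.

\emph{Step 1: A difference estimate.} For $i=1,2$, let $(u^i,v^i)$ be given by Proposition \ref{p:HJB} with $h^i=h(\bar u^i)$, $\bar u^i\in\mathcal K$, and data $\psi^i,g^i$. Then $u^i\in\mathcal K$, and \eqref{eq:bmo}--\eqref{eq:exp} hold with a fixed $C_1$. The difference satisfies the assumptions of Proposition \ref{p:back}(2) with
\[
\varphi=h^1\cdot\delta v+\delta h\cdot v^2-\big(H(\cdot,\nabla u^1)-H(\cdot,\nabla u^2)\big)+\delta\psi .
\]
The term involving $H$ is bounded in $H^s$ by $C\|\delta u\|$. By \eqref{eq:energy}, \eqref{eq:hlip} and Young's inequality, there is $C_2$ such that
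\begin{multline}\label{eq:diff}
\|\delta u_t\|^2+\E_t\int_t^T\Gamma(\gamma-C_2)\|\delta u\|^2\,\dd\tau\\
\leq\E_t\Big[\Gamma_T\|\delta g\|^2+C_2\int_t^T\Gamma\big(\|\delta\psi\|_s^2+\|v^2\|\,\|\delta\bar u\|\,\|\delta u\|\big)\dd\tau\Big].
\end{multline}

\emph{Step 2: Existence.} Fix $m$, so that $\delta\psi=0$ and $\delta g=0$, and take $\gamma=C_2$. For $\beta>0$, let $[w]_\beta$ be the essential supremum of $e^{\beta t}\|w_t\|$. By the Cauchy--Schwarz inequality and \eqref{eq:bmo},
\[
\|\delta u_t\|^2\leq C[\delta\bar u]_\beta[\delta u]_\beta\,\E_t\int_t^Te^{-2\beta\tau}\|v^2_\tau\|\,\dd\tau\leq C\beta^{-1/2}e^{-2\beta t}[\delta\bar u]_\beta[\delta u]_\beta .
\]
Hence $\bar u\mapsto u$ is a contraction on $\mathcal K$ for large $\beta$. This gives existence and uniqueness.

\emph{Step 3: Stability.} Now let $\bar u^i=u^i$. Apply \eqref{eq:diff} with $\gamma=C_2(1+\min\{\|v^2\|,n\})$, and set $\Gamma^*=\exp(C_2\int_t^T(1+\|v^2\|)\,\dd\tau)$. By Young's inequality and \eqref{eq:exp}, all conditional moments of $\Gamma^*$ are bounded by constants. Since $\|\delta u\|\leq2R$, we obtain
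\[
\|\delta u_t\|^2\leq C\,\E_t\Big[\Gamma^*\Big(\|\delta g\|^2+\int_t^T\|\delta\psi\|_s^2\,\dd\tau+\int_t^T(\|v^2\|-n)_+\,\dd\tau\Big)\Big].
\]
The last term vanishes as $n\to\infty$, by dominated convergence. H\"older's inequality with exponent $q/2>1$ and \eqref{eq:lip} then give \eqref{eq:backstab}.
\end{proof}

\begin{proposition}[The master field]\label{p:field}
There is $N_0$ such that the following hold for $N\geq N_0$. On every basis and for every $(t_0,m_{t_0})\in[0,T]\times\PP$, the system \eqref{eq:D1}--\eqref{eq:D2} has a unique regular solution. It is a functional of the increments of $W$, and $M=0$.

Moreover, there is a Borel map $U:[0,T]\times\PP\to H^{s+1}$, bounded by $R$ and Lipschitz in the measure uniformly in $t$ and $N$, such that every regular solution satisfies $u_t=U(t,m_t)$ a.s.\ for each $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} Given $\bar u\in\mathcal K$, let $m$ solve \eqref{eq:FP} with drift $Q_Nb(\bar u)$, and let $u$ be given by Lemma \ref{l:D2}. By \eqref{eq:forw}, \eqref{eq:hlip} and \eqref{eq:backstab},
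\[
\E\int_{t_0}^T\|\delta u\|_{s+1}^q\,\dd t\leq CN^{-q}\,\E\int_{t_0}^T\|\delta\bar u\|_{s+1}^q\,\dd t .
\]
The constant does not depend on $N$, so $\bar u\mapsto u$ is a contraction for $N\geq N_0$. On the canonical Wiener space over $[t_0,T]$, we have $M=0$ by martingale representation, and $u_{t_0}$ is deterministic. We call this value $U(t_0,m_{t_0})$. Composing the canonical solution with the increments of $W$ gives the solution on any basis.

\emph{Step 2: Conditional stability.} Consider two regular solutions on $[t,T]$ on the same basis, possibly with random values $m^1_t,m^2_t$. The three estimates used in Step 1 give, for $\tau\geq t$,
\[
\E_t\|\delta u_\tau\|_{s+1}^q\leq C\|m_t^1-m_t^2\|_{-s}^q+CN^{-q}\,\E_t\int_t^T\|\delta u\|_{s+1}^q\,\dd\tau' .
\]
Integrate in $\tau$ and absorb the last term, enlarging $N_0$ if necessary. Then take $\tau=t$ to obtain
\begin{equation}\label{eq:condstab}
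\|u_t^1-u_t^2\|_{s+1}\leq C\|m_t^1-m_t^2\|_{-s}\quad\text{a.s.}
\end{equation}
In particular, $U(t,\cdot)$ is Lipschitz.

\emph{Step 3: Conclusion.} Let $(m,u,v)$ be a regular solution. Compare it on $[t,T]$ with the solution that starts from a deterministic $m'$ at time $t$. By \eqref{eq:condstab}, $\|u_t-U(t,m')\|_{s+1}\leq C\|m_t-m'\|_{-s}$ a.s. Letting $m'$ range over a countable dense subset of $\PP$ gives $u_t=U(t,m_t)$ a.s.

It remains to check measurability in time. For the solution that starts from $(t,m')$ and for $\tau>t$,
\[
\|U(\tau,m')-U(t,m')\|_s\leq C\,\E\|m_\tau-m'\|_{-s}+\E\|u_\tau-u_t\|_s .
\]
The right-hand side vanishes as $\tau\downarrow t$, because $u$ is bounded in $H^{s+1}$ and has right-continuous Fourier coefficients. Thus each Fourier coefficient of $U$ is right-continuous in time and Lipschitz in the measure, and $U$ is Borel.
\end{proof}

\subsection{Proof of Theorem \ref{t:weak}}
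Let $N\geq N_0$, and consider the closed forward equation
\begin{equation}\label{eq:closed}
\dd m=\big[a\Delta m-\nabla\cdot\big(m\,b(U(t,m_t))\big)\big]\dd t-\B m\,\dd W,\qquad m|_{t=0}=m_0 .
\end{equation}
The drift is bounded in $H^s$ and Lipschitz in the measure. By \eqref{eq:forw}, Picard iteration and Gronwall's lemma, \eqref{eq:closed} has a unique solution on every basis, and this solution is adapted to $W$. The same holds with $Q_Nb$ in place of $b$.

\emph{Step 1: Uniqueness.} Let $(m,u,v)$ be a regular solution to \eqref{eq:MFG}. It solves \eqref{eq:D1}--\eqref{eq:D2} for $(\wt\P,\wt W)$ as in \eqref{eq:girsanov}. Proposition \ref{p:field} gives $u_t=U(t,m_t)$ almost surely under $\wt\P$, and hence under $\P$. Therefore $m$ is the solution to \eqref{eq:closed}. Proposition \ref{p:HJB} then determines $(u,v)$.

\emph{Step 2: Existence.} Let $m$ solve \eqref{eq:closed}. Define $(\wt\P,\wt W)$ by \eqref{eq:girsanov} with $U(t,m_t)$ in place of $u_t$. Let $(\wt m,u,v)$ be the regular solution to \eqref{eq:D1}--\eqref{eq:D2} for $(\wt\P,\wt W)$ that starts from $m_0$. Then $u_t=U(t,\wt m_t)$. Hence $m$ and $\wt m$ both solve \eqref{eq:closed} with $(Q_Nb,\wt W)$ in place of $(b,W)$; for $m$ this follows from \eqref{eq:split}. Thus $\wt m=m$, and \eqref{eq:girsanov} holds for this $u$. Consequently, $(m,u,v)$ is a regular solution to \eqref{eq:MFG} with $M=0$. It is adapted to $\wt W$, and $\wt W$ is adapted to $W$. Together with Corollary \ref{c:game}, this proves (1) and (2).

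\emph{Step 3: Measurable couplings.} If $N=\infty$, the equation \eqref{eq:D1} does not involve $u$. By Proposition \ref{p:forw} and the first part of Lemma \ref{l:D2}, the system \eqref{eq:D1}--\eqref{eq:D2} has a unique regular solution on every basis. As in Proposition \ref{p:field}, it is a fixed functional of the driving noise. Reversing \eqref{eq:girsanov} produces a regular solution to \eqref{eq:MFG}. For any such solution, $m$, $u$ and $\dd\P/\dd\wt\P=\mathcal E(\int h(u)\,\dd\wt W)_T$ are fixed functionals of the $\wt\P$-Brownian motion $\wt W$. This determines the law of $(m,u)$ and proves (3).\qed

\section{Uniqueness for local couplings via the scaling limit}\label{s:local}
In this section the noise is of type (S), and $\|\cdot\|$ denotes the norm of $\LL(L^2)$. By Lemma \ref{l:coercive},
\begin{equation}\label{eq:cancel}
2a\|\nabla\mu\|_{L^2}^2-\|\B\mu\|_{L^2}^2=2\nu\|\nabla\mu\|_{L^2}^2 .
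\end{equation}
Therefore, linear forward equations with a bounded drift, an initial datum in $L^2$ and a source in $\LL(H^{-1})$ have a unique solution in $\LL(H^1)$, with continuous paths in $L^2$ \cite[Theorem 4.2.4]{LR}. If the drift and the data are smooth in $x$, with bounded derivatives of all orders, then the solution is smooth in $x$ \cite[Chapter 4]{RL}.

\subsection{Estimates that are uniform in the noise and in the horizon}

\begin{lemma}[Pathwise bound on the density]\label{l:density}
Let $|b|\leq K$, and let $m_0\leq K$ be a probability density. Then the solution to \eqref{eq:FP} is a probability density, and $m\leq\Lambda$ for a constant $\Lambda=\Lambda(d,\nu,K)$.
\end{lemma}

\begin{proof}
Assume first that $b$ and $m_0$ are smooth in $x$, with bounded derivatives. Testing with $1$ shows that the mass is conserved. The $\sigma_j$ are divergence-free, so for $\zeta\in C^2$ the noise disappears from It\^o's formula:
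\[
\frac{\dd}{\dd t}\int\zeta(m)\,\dd x=-\nu\int\zeta''(m)|\nabla m|^2\,\dd x+\int\zeta''(m)\,m\,b\cdot\nabla m\,\dd x .
\]
The choice $\zeta(z)=(z^-)^4$ and Gronwall's lemma give $m\geq0$.

Next we use Alikakos' iteration \cite{Ali}. For $n=2,4,8,\dots$, take $\zeta(z)=z^n$ and set $w=m^{n/2}$. Then
\[
\tfrac{\dd}{\dd t}\|w\|_{L^2}^2\leq-\nu\|\nabla w\|_{L^2}^2+\tfrac{K^2n^2}{2\nu}\|w\|_{L^2}^2 .
\]
Nash's inequality states that $\|w\|_{L^2}^2\leq\eta\|\nabla w\|_{L^2}^2+C\eta^{-d/2}\|w\|_{L^1}^2$ for $\eta\in(0,1]$. With $\eta$ of order $n^{-2}$, it gives
\[
\tfrac{\dd}{\dd t}\|w\|_{L^2}^2+\|w\|_{L^2}^2\leq Cn^{d+2}\|w\|_{L^1}^2 .
\]
Hence $\Lambda_n=\max\{K,\sup_t\|m_t\|_{L^n}\}$ satisfies $\Lambda_n\leq(Cn^{d+2})^{1/n}\Lambda_{n/2}$ and $\Lambda_1=K$. The product of these factors converges, which proves the bound.

In general, mollify $b$ and $m_0$ in $x$, and let $m^l$ be the solution with drift $b^l$. The equation for $m-m^l$ has drift $b$ and source $-\nabla\cdot(m^l(b-b^l))$. Since $m^l\leq\Lambda$, the energy estimate based on \eqref{eq:cancel} shows that $m^l\to m$ in $L^2$, in mean square and uniformly in time.
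\end{proof}

The next result is the form of the scaling limit that we need. Its first part follows the splitting into low and high modes used in \cite{FGL}.

\begin{proposition}[Small response in the scaling limit]\label{p:scaling}
For each $\eta>0$ there are $\kappa$ and $N_0$, depending only on $d,\nu$ and $\eta$, such that the following hold for all $N\geq N_0$ and $T>0$.
\begin{enumerate}[{\rm(1)}]
\item The solution to $\dd\mu=(a\Delta\mu+\nabla\cdot\phi)\dd t-\B\mu\,\dd W$ with $\mu_0=0$ satisfies
\[
\|\mu\|^2+\E\|\mu_T\|_{H^{-1}}^2\leq\eta^2\|\phi\|^2 .
\]
\item The $0$-solution to \eqref{eq:heat} with $f=\Sigma v+\psi$ satisfies
\[
\|\nabla u\|\leq\eta\|\psi\|+\nu^{-1/2}\|g\|_{L^2(\Omega;L^2)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By It\^o's formula and \eqref{eq:cancel},
\begin{equation}\label{eq:L2}
\E\|\mu_T\|_{L^2}^2+\nu\|\nabla\mu\|^2\leq\nu^{-1}\|\phi\|^2 .
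\end{equation}
Since $\mu$ has mean zero, $\|\mu\|\leq\nu^{-1}\|\phi\|$. For $n\geq1$, the modes $|\xi|>n$ contribute at most $n^{-2}(\nu^{-1}+\nu^{-2})\|\phi\|^2$ to the left-hand side of (1).

For a single mode $\xi\neq0$, It\^o's formula and \eqref{eq:fourier} give
\[
\E|\wh\mu_T(\xi)|^2+a|\xi|^2\,\E\int_0^T|\wh\mu(\xi)|^2\dd t\leq a^{-1}\E\int_0^T|\wh\phi(\xi)|^2\dd t+\|\theta\|_{\ell^\infty}^2|\xi|^2\|\mu\|^2 .
\]
Assume $\kappa\geq1$. Divide by $|\xi|^2\geq1$ and sum over $0<|\xi|\leq n$. Altogether, (1) holds with $\eta^2$ replaced by
\[
\kappa^{-1}+n^{-2}(\nu^{-1}+\nu^{-2})+(3n)^d\nu^{-2}\|\theta\|_{\ell^\infty}^2 .
\]
Since $\|\theta\|_{\ell^\infty}^2\leq C\kappa N^{-d}$, it suffices to choose first $\kappa$ and $n$, and then $N_0$.

(2) Let $\mu$ be as in (1) with $\phi=\nabla u$. Apply the product rule to the Fourier coefficients of $u$ and $\mu$, take expectations, and sum over $\xi$. The Laplacians cancel. So do the terms containing $v$, because $\langle\Sigma v,\mu\rangle=-\langle v,\B\mu\rangle$. What remains is
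\[
\|\nabla u\|^2=-\E\langle g,\mu_T\rangle-\E\int_0^T\langle\psi,\mu\rangle\,\dd t .
\]
The claim follows from (1) and \eqref{eq:L2}.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
Let $K_f$ be the Lipschitz constant of $f(x,\cdot)$ on $[0,\Lambda]$, uniformly in $x$. Fix $\eta\leq1/(2K)$, and choose the noise as in Proposition \ref{p:scaling}.

Given $P\in\LL(L^2(\T^d;\R^d))$, let $m$ solve \eqref{eq:FP} with $b=-H_p(\cdot,P)$. By Lemma \ref{l:density}, $0\leq m\leq\Lambda$. Let $(u,v)$ be the $0$-solution given by Proposition \ref{p:back} with $h=0$ and
\[
\Phi=f(\cdot,m)-H(\cdot,P),\qquad g=G(\cdot,m_T).
\]
Energy solutions to \eqref{eq:MFG} correspond exactly to fixed points of the map $P\mapsto\nabla u$.

Take two inputs $P^1,P^2$. The difference $\mu=m^1-m^2$ solves the equation in Proposition \ref{p:scaling}(1) with $\phi=-\mu b^1-m^2(b^1-b^2)$. Hence
\[
\|\phi\|\leq K\|\mu\|+\Lambda K\|\delta P\|\leq\tfrac12\|\phi\|+\Lambda K\|\delta P\| ,
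\]
so that $\|\mu\|$ and $(\E\|\mu_T\|_{H^{-1}}^2)^{1/2}$ are both at most $2\eta\Lambda K\|\delta P\|$. Proposition \ref{p:scaling}(2) now gives
\[
\|\nabla\delta u\|\leq\eta\big(2\eta\Lambda KK_f+K+2\nu^{-1/2}\Lambda K^2\big)\|\delta P\| .
\]
The constants $\Lambda$, $K$ and $K_f$ depend neither on the noise nor on $T$. For sufficiently small $\eta$, the map is therefore a contraction for every $T$.\qed

\begin{thebibliography}{99}
\bibitem{Agr} A.~Agresti, \emph{Global smooth solutions by transport noise of 3D Navier--Stokes equations with small hyperviscosity}, arXiv preprint (2024), to appear in Ann. Probab.
\bibitem{Agr2} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.
\bibitem{ABL} A.~Agresti, F.~Butori, E.~Luongo, \emph{Global smooth solutions by high mode Lie-transport noise for logarithmically hyperdissipative Navier--Stokes equations}, arXiv:2606.28575.
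\bibitem{AKT} A.~Agresti, M.~Kniely, B.~Q.~Tang, \emph{Global classical solutions by transport noise for reaction-diffusion systems with entropy dissipation}, arXiv:2608.13332.
\bibitem{Ali} N.~D.~Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations 4 (1979).
\bibitem{AM} F.~Antonelli, J.~Ma, \emph{Weak solutions of forward-backward SDE's}, Stochastic Anal. Appl. 21 (2003).
\bibitem{BFM} D.~Barbato, F.~Flandoli, F.~Morandin, \emph{Uniqueness for a stochastic inviscid dyadic model}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{BF} M.~Bardi, M.~Fischer, \emph{On non-uniqueness and uniqueness of solutions in finite-horizon mean field games}, ESAIM Control Optim. Calc. Var. 25 (2019).
\bibitem{BCCD} E.~Bayraktar, A.~Cecchin, A.~Cohen, F.~Delarue, \emph{Finite state mean field games with Wright--Fisher common noise}, J. Math. Pures Appl. 147 (2021).
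\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry, P.-L.~Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton Univ. Press, 2019.
\bibitem{CCS} R.~Carmona, Q.~Cormier, H.~M.~Soner, \emph{Synchronization in a Kuramoto mean field game}, Comm. Partial Differential Equations 48 (2023).
\bibitem{CDL} R.~Carmona, F.~Delarue, D.~Lacker, \emph{Mean field games with common noise}, Ann. Probab. 44 (2016).
\bibitem{CP} M.~Cirant, A.~Porretta, \emph{Long time behavior and turnpike solutions in mildly non-monotone mean field games}, ESAIM Control Optim. Calc. Var. 27 (2021).
\bibitem{D19} F.~Delarue, \emph{Restoring uniqueness to mean-field games by randomizing the equilibria}, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019).
\bibitem{DO} F.~Delarue, Y.~Ouknine, \emph{Intrinsic regularization by noise for $1d$ mean field games}, arXiv preprint (2024).
\bibitem{DM} K.~Du, Q.~Meng, \emph{A revisit to $W^n_2$-theory of super-parabolic backward stochastic partial differential equations in $\R^d$}, Stochastic Process. Appl. 120 (2010).
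\bibitem{FGL} F.~Flandoli, L.~Galeati, D.~Luo, \emph{Quantitative convergence rates for scaling limit of SPDEs with transport noise}, J. Differential Equations 394 (2024).
\bibitem{FL} F.~Flandoli, D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields 180 (2021).
\bibitem{FT} R.~Foguen Tchuendom, \emph{Uniqueness for linear-quadratic mean field games with common noise}, Dyn. Games Appl. 8 (2018).
\bibitem{Gal} L.~Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).
\bibitem{GL} L.~Galeati, D.~Luo, \emph{Weak well-posedness by transport noise for a class of 2D fluid dynamics equations}, J. Funct. Anal. (2025).
\bibitem{GMMZ} W.~Gangbo, A.~R.~M\'esz\'aros, C.~Mou, J.~Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50 (2022).
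\bibitem{HMC} M.~Huang, R.~P.~Malham\'e, P.~E.~Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006).
\bibitem{LaLi} J.-M.~Lasry, P.-L.~Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).
\bibitem{LR} W.~Liu, M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
\bibitem{Marx} V.~Marx, \emph{Infinite-dimensional regularization of McKean--Vlasov equation with a Wasserstein diffusion}, Ann. Inst. Henri Poincar\'e Probab. Stat. 57 (2021).
\bibitem{RL} B.~L.~Rozovsky, S.~V.~Lototsky, \emph{Stochastic Evolution Systems}, 2nd ed., Springer, 2018.
\bibitem{Tay} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
\end{thebibliography}

\end{document}
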